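# Floquet time crystals in long-range clock models without permutation symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that period-$n$-tupling in kicked $\mathbb Z_n$ clock models with long-range interactions does not rely on permutation symmetry. The couplings may be of infinite range, or decay with any power smaller than the dimension. For every $n$, the subharmonic response survives all weak few-body perturbations of this range, including random fields and site-dependent pulse errors. The drive need not be fast. If no process involving up to $K$ clocks is resonant, an infinite-range crystal of $L$ clocks lives for at least $L^{(K-1)/2}$ periods, up to logarithms. For typical parameters, $K$ grows as an inverse power of the perturbation strength. The result covers ground states, thermal mean-field states and exponentially many product states, provided that each clock is slightly rotated or the perturbation is switched on slowly. We determine the period in each case, and we construct a direct first-order transition between crystals of any two prescribed periods.

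## I. Introduction

A pattern of broken symmetry defines a phase of matter only if it withstands generic perturbations. This is a demanding requirement for time crystals [1], which are excluded from equilibrium under broad assumptions [2]. Periodically driven systems can respond at a multiple of the driving period [3], but they must avoid heating. Disordered chains are expected to do so through many-body localisation, for arbitrary weak local perturbations [4].

Surace *et al.* [5] extended these ideas to period-$n$-tupling in $\mathbb Z_n$ clock models. Their short-range crystal, recently realised with qutrits [6], rests on localisation. Their infinite-range crystal, which generalises Ref. [7], needs no disorder. They studied it numerically for $n=3$ and $4$, and found a direct transition between periods $4$ and $2$. That analysis is confined to the permutation-symmetric sector, whose dimension is polynomial in the number $L$ of clocks. An arbitrarily weak random field couples this sector to the rest of the Hilbert space.

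Later work found many more high-order crystals in collective models, together with ways of switching between them [8]. A spin-wave approximation suggests that some survive the loss of permutation symmetry, probably as prethermal states [9]. For disordered systems, Yu and Wei derived robust quasi-energy multiplets from an unproved hypothesis on the eigenstates [10].

The rigorous results known to us fall into three groups:

- Prethermal theorems, at high frequency [11] or away from resonances [12], give lifetimes that are long but independent of $L$.
- Mean-field limit theorems [13] have errors that grow exponentially in time, so they reach times of order $\log L$.
- Semiclassical quasimodes on invariant tori [14] are far more accurate, but they need a fixed number of degrees of freedom. Here that requires a symmetry such as permutation invariance.

In this paper we prove a lifetime that grows as a high power of $L$, at fixed frequency and fixed perturbation strength, with no symmetry imposed on the perturbation. The power diverges as the perturbation tends to zero. The result holds for all $n$, for power-law couplings, and at finite entropy density.

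The proof is a Birkhoff normal form [15], in the many-body spirit of Refs. [11,12], carried out in fluctuation operators around a moving product state [16]. Counting excitations above a mean-field state is a standard tool [17], and classical stationary states have been followed for algebraic times by entropy methods [18]. Our main step is to construct a normal form that commutes with a mixed product state, and to bound its remainder on a class of states which that normal form preserves.

The paper is organised as follows. Section II fixes the signature of time-crystal order and Section III defines the models. Section IV states the main theorem and derives the phases and the transition. Section V contains the proof, and Section VI our conclusions. The technical estimates are in the Appendices.

## II. Signature of a Floquet time crystal

Let $U$ be the Floquet operator, $\rho_0$ the initial state and $k$ the number of periods. The order parameters are the site averages of the clock operators $\sigma_i$,

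$$
O_m=\frac1L\sum_i\sigma_i^m,\qquad m=1,\dots,n-1 .
$$

Given sequences $x_m(k)$, we define

$$
\delta_m(k)=\big\|\,[O_m-x_m(k)]\,U^k\rho_0^{1/2}\big\|_2 , \tag{1}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. This is the root-mean-square deviation of a measurement of $O_m$ from $x_m(k)$.

We speak of a period-$r$ time crystal with lifetime at least $t_*(L)$ if the family $(x_m)$ has minimal period $r>1$, and $\delta_m(k)\to0$ uniformly for $k\le t_*$ as $L\to\infty$. The Cauchy–Schwarz inequality then gives long-range order in space and time:

$$
\langle O_m^\dagger(k)O_m(k')\rangle=x_m(k)^*x_m(k')+O\big(\delta_m(k)+\delta_m(k')\big).
$$

The crystal is robust if this holds for every perturbation below a threshold that does not depend on $L$.

## III. Kicked clock models with long-range interactions

*Clock variables –* Each site has states $|\ell\rangle$, $\ell\in\mathbb Z_n$. We set $\sigma|\ell\rangle=\omega^\ell|\ell\rangle$ and $\tau|\ell\rangle=|\ell+1\rangle$, with $\omega=e^{2\pi i/n}$. The global shift is $X=\prod_i\tau_i$.

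*The interaction –* We take

$$
H_0=\sum_{i\ne j}J_{ij}\,w(\ell_i-\ell_j),\qquad w(\ell)=-\sum_{m=1}^{n-1}\alpha_m\omega^{m\ell}, \tag{2}
$$

with real $\alpha_m=\alpha_{n-m}$. Up to a constant, $w$ is an arbitrary real even function on $\mathbb Z_n$. The couplings satisfy $J_{ij}=J_{ji}\ge0$ and $\sum_jJ_{ij}=1$. We assume that for some $\gamma\in(0,1]$, every site $i$ and every set of sites $A$,

$$
\sum_{j\in A}J_{ij}\le C_J\,(|A|/L)^\gamma . \tag{3}
$$

The infinite-range model $J_{ij}=1/(L-1)$ has $\gamma=1$. Normalised couplings $J_{ij}\propto|i-j|^{-s}$ on a $d$-dimensional torus, with $0\le s<d$, have $\gamma=1-s/d$, because the sum is largest when $A$ is a ball around $i$.

*The drive –* Measuring time in periods, we consider

$$
U=\mathcal T\exp\Big(-i\int_0^1[f(t)H_0+V(t)]\,dt\Big)\,X^p , \tag{4}
$$

with $0\le f\le2T$ and $\int_0^1f=T$. Both $f$ and $V$ are piecewise continuous. We write $q=n/\gcd(n,p)$.

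The protocol of Ref. [5] is a special case. In the first half of the period $f=0$ and $V$ generates the kick error. In the second half $f=2T$ and $V$ contains the transverse field.

*The perturbation –* For a symmetric function $\kappa\ge0$ of $b$ distinct sites, let $|\kappa|$ be the smallest constant such that

$$
\sum_{i_2\in A_2,\dots,i_b\in A_b}\kappa(i_1,\dots,i_b)\le|\kappa|\prod_{j=2}^b(|A_j|/L)^\gamma \tag{5}
$$

for all sites $i_1$ and all sets $A_j$. We call the unsummed site the root. For $b=1$ this gives $|\kappa|=\max\kappa$.

Let $V=\sum_{b\le b_0}\sum_{i_1,\dots,i_b}V_{i_1\dots i_b}$ be a sum of Hermitian terms, and put $\kappa_b(i_1,\dots,i_b)=\|V_{i_1\dots i_b}\|$. We say that $V$ has *strength at most $\epsilon$* if $\sum_b|\kappa_b|\le\epsilon$ at all times.

This allows arbitrary site-dependent fields and pulse errors of order $\epsilon$, and arbitrary two-body terms of order $\epsilon J_{ij}$. No spatial symmetry and no $\mathbb Z_n$ symmetry is required.

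## IV. Time-crystal phases

### A. Classification: $V=0$

Let $P=(P_\ell)$ be a non-uniform vector of positive populations, and define

$$
\rho_P=\sum_\ell P_\ell|\ell\rangle\langle\ell|,\qquad \rho=\rho_P^{\otimes L},\qquad z_m=\sum_\ell P_\ell\,\omega^{m\ell}.
$$

For $V=0$ and initial state $\rho$, we have $\langle O_m(k)\rangle=\omega^{mpk}z_m$. The period of this signal is the smallest $r\ge1$ such that $P_{\ell+pr}=P_\ell$ for all $\ell$. It divides $q$.

Stability is decided by the mean-field energies

$$
E_\ell=2\sum_{\ell'}w(\ell-\ell')P_{\ell'} .
$$

A process that moves at most $K$ clocks changes the occupation numbers by a vector $v\in\mathbb Z^n$, which is a sum of at most $K$ differences of unit vectors. We call $v$ *charged* if $\prod_\ell P_\ell^{v_\ell}\ne1$, that is, if the process changes the weight of a configuration in $\rho$. Otherwise $v$ is *neutral*. The distance from resonance at order $K$ is

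$$
\Delta_K=\min_{v\ \text{charged}}\big|e^{iqT\,v\cdot E}-1\big| , \tag{6}
$$

where the minimum runs over processes of at most $K$ clocks. Neutral processes may be resonant. In particular, no chirality is needed, unlike in the short-range model of Ref. [5].

### B. Robustness: $V\neq0$

**Theorem.** *Fix $n,p,\gamma,C_J,b_0$ and upper bounds on $T$ and $|w|$. There are constants $c,C>0$, depending only on these data, with the following property. Let $K\ge2$ and $\min_\ell P_\ell\ge e^{-\log^3L}$. Let $V$ have strength at most $\epsilon>0$, where*

$$
\epsilon K\le c\,\Delta_2\Delta_K . \tag{7}
$$

*Then there are single-site unitaries $u_i$ and sequences $x_m$ with*

$$
\|u_i-1\|\le\frac{C\epsilon}{\Delta_2},\qquad x_m(k+r)=x_m(k),\qquad|x_m(k)-\omega^{mpk}z_m|\le\frac{C\epsilon}{\Delta_2}, \tag{8}
$$

*such that, for $0<a\le\gamma$, every initial state with*

$$
\rho_0\le\exp(L^{1-a})\bigotimes_iu_i\rho_Pu_i^\dagger \tag{9}
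$$

*satisfies*

$$
\delta_m(k)\le(\log L)^N\big[L^{-a\gamma/2}+k\,L^{-\Gamma}\big],\qquad \Gamma=\frac{a\gamma(K+1)}2-1, \tag{10}
$$

*for all $k\ge0$ and $L\ge L_0$. The numbers $N$ and $L_0$ depend only on $K,\epsilon,a$ and the fixed data.*

By Eq. (8), the minimal period of $(x_m)$ is exactly $r$ once $\epsilon/\Delta_2$ is small compared with the modulation of $P$. For $\Gamma>0$, the lifetime is at least $L^\Gamma/(\log L)^{N+1}$. In the infinite-range model with $a=1$, the exponent is $\Gamma=(K-1)/2$.

Condition (9) is broad enough to give a statement about individual configurations.

**Corollary 1.** *Draw the $\ell_i$ independently from $P$. With probability at least $1-n(k_0+1)\exp(-L^{1-a})$, the pure state $\bigotimes_iu_i|\ell_i\rangle$ obeys Eq. (10) for all $m$ and all $k\le k_0$.*

*Proof.* Fix $m$ and $k$, and suppose that the configurations violating Eq. (10) have probability at least $\exp(-L^{1-a})$. The ensemble conditioned on them satisfies Eq. (9). Since $\delta_m(k)^2$ is linear in $\rho_0$, this ensemble also violates Eq. (10), which contradicts the theorem. A union bound finishes the proof. ∎

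The rotations $u_i$ depend on $V$. They can be dispensed with if the perturbation is switched on slowly.

**Corollary 2.** *Replace $V(t)$ by $\chi(t/t_r)V(t)$, with $t_r\ge L^\gamma$. Here $\chi$ is a fixed smooth function with values in $[0,1]$, with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Then Eq. (10) holds for $k\ge t_r$, for every $\rho_0\le\exp(L^{1-a})\rho$, with $N$ and $L_0$ now also depending on $\chi$.*

The proof is in Appendix C. With this protocol, Corollary 1 applies to unrotated clock configurations.

### C. Thermal, ground and generic states

*Thermal states –* Let $P$ be any non-uniform solution of the mean-field equation $P_\ell\propto e^{-\beta E_\ell}$. A vector $v$ is then charged exactly when $v\cdot E\ne0$. Hence $\Delta_K>0$ for all $K$, unless $T$ belongs to a countable set. For every other $T$, any prescribed power $L^\Gamma$ is reached below a threshold in $\epsilon$ that is independent of $L$. This holds at every temperature at which mean-field order exists.

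*Ground states –* Let $P^0$ be uniform on the set of levels where its own mean-field energies $E^0_\ell$ are minimal. The fully aligned state is an example when $\alpha_m\ge0$ and $\alpha_1>0$. We apply the theorem to

$$
P_\ell\propto\exp(-E^0_\ell\log^2L). \tag{11}
$$

For large $L$ we have $\rho_{P^0}^{\otimes L}\le e\rho$ and $E\to E^0$. A vector $v$ is charged exactly when $v\cdot E^0\ne0$, so the same conclusion follows.

For the $n=3$ model of Ref. [5], with $\alpha_1=\alpha_2=J/2$ and $p=1$, the gap is $3J$. As $L\to\infty$,

$$
\Delta_K\to\min_{1\le j\le K}2\,|\sin(9JTj/2)| .
$$

If $9JT/2\pi$ is a quadratic irrational, then $\Delta_K\ge c'/K$. Condition (7) then allows $K$ of order $\epsilon^{-1/2}$, and for small $\epsilon$

$$
t_*\ge L^{\,c''/\sqrt\epsilon}.
$$

*Generic populations –* Suppose that all $\alpha_m\ne0$, and fix any $T>0$. Choose a divisor $r>1$ of $q$ and put $g=rn/q$. Almost every $P$ with $P_{\ell+g}=P_\ell$ has period exactly $r$.

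On this family, $P\mapsto(E_\ell-E_0)_{0<\ell<g}$ is an invertible affine map, since it multiplies the $m$-th Fourier coefficient by a non-zero multiple of $\alpha_m$. Summing the entries of $v$ over each residue class modulo $g$ gives a vector $\bar v$, which is non-zero if $v$ is charged. The product $v\cdot E$ depends only on $\bar v$.

By the Borel–Cantelli lemma, almost every $y\in\mathbb R^{g-1}$ satisfies $\operatorname{dist}(v'\cdot y,\mathbb Z)\ge c(y)|v'|^{-g}$ for all non-zero integer vectors $v'$. Thus $\Delta_K\ge c(P)K^{-n}$ for almost every $P$, and for small $\epsilon$

$$
t_*\ge L^{\,c'(P)\,\epsilon^{-1/(n+1)}} . \tag{12}
$$

One drive therefore supports crystals of every period $r>1$ dividing $q$. The populations select the period, and they need not describe a low-energy state.

### D. Transition between crystals of any two periods

As in Ref. [5], we now tie the initial state to the ground state of the static Hamiltonian and vary a coupling $\eta$. We take $J_{ij}=1/(L-1)$.

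Let $r_1\ne r_2$ be any two periods. Choose distinct primes $\pi_1,\pi_2$ that do not divide $r_1r_2$, and set

$$
g_i=\pi_ir_i,\qquad n=\operatorname{lcm}(g_1,g_2),\qquad p=\pi_1\pi_2 .
$$

The subgroups $\mathcal G_i=g_i\mathbb Z_n$ have orders $n_i\ge2$ and meet only in $0$. Populations uniform on $\mathcal G_i$ have period $g_i/\gcd(g_i,p)=r_i$. If neither period divides the other, one may take $\pi_i=1$; for example, $n=6$ and $p=1$ give periods $2$ and $3$.

With $\eta_1=\eta$ and $\eta_2=1-\eta$, where $0<\eta<1$, define

$$
w(0)=1,\qquad w=-\eta_i\ \text{ on }\mathcal G_i\setminus\{0\},\qquad w=2\ \text{ elsewhere}.
$$

As $L\to\infty$, the energy per site is $\sum_{\ell,\ell'} P_\ell P_{\ell'}w(\ell-\ell')$. We minimise it by the argument of Motzkin and Straus [19].

If two occupied levels differ by an element outside $\mathcal G_1\cup\mathcal G_2$, the energy is strictly concave under transfer of weight between them, so $P$ is not a minimum. A minimiser therefore has all its differences in $\mathcal G_1\cup\mathcal G_2$, which forces it to be supported on a coset of one subgroup. On a coset of $\mathcal G_i$ the energy is $-\eta_i+(1+\eta_i)\sum_\ell P_\ell^2$. It is smallest for uniform populations, where it equals

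$$
e_i=(1+\eta_i)/n_i-\eta_i .
$$

The difference $e_1-e_2$ is linear in $\eta$, positive at $\eta=0$ and negative at $\eta=1$. It vanishes at a single point $\eta_c$, where the ground state switches from period $r_2$ to period $r_1$.

For the state uniform on $\mathcal G_1$, we have $E^0_\ell=2e_1<1$ on $\mathcal G_1$. Any other coset of $\mathcal G_1$ meets $\mathcal G_2$ in at most one point, so $E^0_\ell\ge2-\eta_2>1$ off $\mathcal G_1$. The same holds with the indices exchanged.

We can therefore use Eq. (11) for both states, with the exponent $E^0$ frozen at $\eta_c$. For $T$ outside a countable set, both limiting values of $\Delta_K$ are positive at $\eta_c$. By continuity they stay bounded below on an interval around it. This proves the following.

**Corollary 3.** *For any two periods $r_1\neq r_2$, all but countably many $T$ and any $K\ge2$, there are an interval around $\eta_c$ and an $\epsilon_0>0$ with the following property. Under every perturbation of strength at most $\epsilon_0$, the ground-state populations, rotated by the $u_i$, give a crystal of period $r_2$ for $\eta<\eta_c$ and of period $r_1$ for $\eta>\eta_c$. The bound (10) holds uniformly on the interval.*

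No normal region separates the two crystals. The transition is of first order, and each crystal remains dynamically stable slightly beyond $\eta_c$.

## V. Proof of the theorem

We remove the ideal kicks by writing $U^k=X^{pk}\,\mathcal T e^{-i\int_0^kH(t)dt}$, where

$$
H(t)=f(t)H_0+X^{-pj}V(t)X^{pj}\qquad(j-1\le t<j).
$$

This Hamiltonian has period $q$. Our aim is to transform it into an operator that commutes with $\rho$, plus a small remainder.

Multiples of the identity in a Hamiltonian only produce phases, and we drop them. Norms of time-dependent operators include a supremum over $t$. We write $\hbar=L^{-\gamma}$.

### A. Expansion in fluctuations

A single-site matrix $Q$ is *centred* if $\operatorname{tr}\rho_PQ=0$. As a basis $Q^\mu$ of centred matrices we use $|\ell\rangle\langle\ell'|$ for $\ell\ne\ell'$, and $|\ell\rangle\langle\ell|-P_\ell$ for $\ell\ne0$. The coefficients of a centred matrix in this basis are bounded by twice its norm, uniformly in $P$.

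Every operator is uniquely a scalar plus a sum of parts with $b=1,2,\dots$ *legs*,

$$
O_{(b)}=\sum o^{\mu_1\dots\mu_b}_{i_1\dots i_b}\,Q^{\mu_1}_{i_1}\cdots Q^{\mu_b}_{i_b},
$$

where the sites are distinct and the coefficients are symmetric. We put $\kappa=\sum_{\mu_1,\dots,\mu_b}|o|$ and define $|O_{(b)}|=|\kappa|$ by Eq. (5).

Each monomial has an occupation change $v$. It commutes with $\rho$ exactly when $v$ is neutral. We write $\mathcal C$ for the projection onto charged monomials.

We next introduce the norms

$$
|O|_D=\sum_{b\ge1}\hbar^{-\max(D-b,0)/2}\,|O_{(b)}| .
$$

The class $\mathcal F_D$ consists of operators without scalar part whose number of legs and norm $|O|_D$ are bounded independently of $L$. Each leg counts one unit towards $D$, and each factor of $\hbar$ counts two.

The bounds implicit in membership of $\mathcal F_D$ may depend on $K$ and $\epsilon$. In estimates that display $\epsilon$ explicitly, the constants depend only on the fixed data.

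**Lemma 1.** *Let $O$ and $O'$ have $b$ and $b'$ legs. In $i[O,O']$, consider the products whose two factors share $\nu\ge1$ sites. On each shared site, split the product of the two matrices into its mean and a centred matrix. Collect the terms in which the mean is taken on $\nu'$ sites.*

*(a) This part has $b+b'-\nu-\nu'$ legs. Unless it is a scalar, its norm is at most $C_{bb'}\hbar^{\nu-1}|O||O'|$.*

*(b) The part with $\nu=\nu'=1$, denoted $\{O,O'\}$, has norm at most $Cbb'|O||O'|$. It vanishes if all legs of $O'$ are diagonal.*

The proof is in Appendix A. If $O\in\mathcal F_D$ and $O'\in\mathcal F_{D'}$, counting legs and powers of $\hbar$ shows that

$$
\text{the }(\nu,\nu')\text{ part lies in }\mathcal F_{D+D'-2+\nu-\nu'} . \tag{13}
$$

A neutral one-body operator plays a special role. It commutes with $\rho_P$ on each site, so commutation with it maps centred matrices to centred matrices and preserves the number of legs.

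Let $\mathsf E=\sum_iE_{\ell_i}$.

**Lemma 2.** *If $Y$ is charged, $q$-periodic and has $b\le K$ legs, then*

$$
-\dot S+if[S,\mathsf E]=Y \tag{14}
$$

*has a unique charged $q$-periodic solution. It has $b$ legs and satisfies $|S|\le q|Y|/\Delta_b$. It is Hermitian if $Y$ is.*

*Proof.* On each monomial the equation is scalar, and its periodic solution is

$$
S(t)=-\frac{1}{1-e^{-iqT\,v\cdot E}}\int_{t-q}^{t}e^{-i\,v\cdot E\int_{t'}^tf}\,Y(t')\,dt' .
$$

The norm (5) is monotone in the moduli of the coefficients, which gives the bound. Hermiticity follows from uniqueness. ∎

### B. Tame states and changes of frame

Remainders with many legs are not small in operator norm. They are small on states that are not too improbable with respect to $\rho$.

Let $\Omega=\rho^{1/2}$ and $M_j=\lceil L^{1-a}\log^jL\rceil$ for $j\ge2$. We define the *tame* sets

$$
\mathcal S_j=\{\,\Omega B:\ \|\Omega B\|_2\le1,\ \|B\|\le e^{M_j}\,\}.
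$$

Physical operators act on them by left multiplication. A unitary that commutes with $\rho$ maps $\mathcal S_j$ into itself.

**Lemma 3.** *Let $\xi\in\mathcal S_j$, with $j$ fixed and $L$ large.*

*(a) If $R\in\mathcal F_D$ is Hermitian, then $\|R\xi\|_2\le CL(M_j/L)^{\gamma D/2}$.*

*(b) If $S\in\mathcal F_2$ is Hermitian and $|\lambda|\le1$, then $e^{i\lambda S}\xi$ lies within $Ce^{-M_j}$ of an element of $\mathcal S_{j+4}$.*

Here $C$ depends on the bounds defining $\mathcal F_D$. The proof is in Appendix B.

We call $R$ *negligible* if $\|R\|=O(L)$ and, for every $j$,

$$
\sup_{\xi\in\mathcal S_j}\|R\xi\|_2\le(\log L)^{N_j}L^{-\Gamma}
$$

for some $N_j$ and all large $L$. By part (a), Hermitian elements of $\mathcal F_{K+1}$ are negligible. By part (b), conjugation with $e^{i\lambda S}$ preserves negligibility, since $e^{-M_j}$ is smaller than any power of $1/L$.

Now suppose that $H=h+G+R$, where $h$ is a neutral one-body operator, $G\in\mathcal F_2$ has at most $K$ legs, and $R$ is negligible. Let $S\in\mathcal F_2$ be Hermitian with at most $K$ legs. Put

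$$
\mathcal A=i[S,\cdot\,],\qquad Y=i[S,h]-\dot S,
$$

and assume $Y\in\mathcal F_2$. The change of frame $\psi=e^{-iS}\psi'$ gives exactly

$$
H'=h+e^{\mathcal A}(G+R)+\int_0^1e^{\lambda\mathcal A}Y\,d\lambda .
$$

Let $\mathsf A$ be $\mathcal A$ followed by projection onto operators with between $1$ and $K$ legs. By Eq. (13), $\mathsf A$ is bounded on this space in each norm $|\cdot|_D$, uniformly in $L$. Duhamel's formula gives

$$
e^{\mathcal A}G-e^{\mathsf A}G=\int_0^1e^{(1-\lambda)\mathcal A}(\mathcal A-\mathsf A)e^{\lambda\mathsf A}G\,d\lambda .
$$

Apart from a scalar, $(\mathcal A-\mathsf A)e^{\lambda\mathsf A}G$ has more than $K$ legs, so it lies in $\mathcal F_{K+1}$. The integral is therefore negligible. The same argument applies to $Y$. With $\varphi(x)=(e^x-1)/x$, we obtain

$$
H'=h+e^{\mathsf A}G+\varphi(\mathsf A)Y+\text{negligible}. \tag{15}
$$

### C. Normal form

Put $\epsilon_1=\epsilon/\Delta_2$. Condition (7) implies $\epsilon\le c\Delta_2^2$.

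*Step 1: one leg.* We rotate each site by $u_i(t)=e^{-i\theta_i(t)}$, with $\theta_i$ Hermitian, charged and $q$-periodic. Our unknown is

$$
y_i=-\dot\theta_i+if[\theta_i,E],\qquad E=\operatorname{diag}(E_\ell).
$$

Lemma 2 gives $|\theta|\le C|y|/\Delta_2$, in the supremum over sites and times of the matrix norm.

After the rotation, the one-leg part at site $i$ is, up to a scalar,

$$
h_i=u_i^\dagger h_i^{\rm mf}u_i-iu_i^\dagger\dot u_i ,
$$

where $h_i^{\rm mf}$ is the mean field in the state $\bigotimes_ju_j\rho_Pu_j^\dagger$. The interaction $H_0$ is diagonal, and the diagonal of $u_j\rho_Pu_j^\dagger$ changes only at second order in $\theta_j$. Hence $h_i^{\rm mf}=fE+O(\epsilon+|\theta|^2)$, and

$$
h_i=fE+y_i+\mathcal N_i(y),\qquad\mathcal N=O(\epsilon+|\theta|^2+|\theta||y|).
$$

On a ball $|y|\le C_1\epsilon$, the Lipschitz constant of $\mathcal N$ is $O(\epsilon/\Delta_2^2)$. For suitable $C_1$ and small $c$, the map $y\mapsto-\mathcal C\mathcal N(y)$ is a contraction of this ball. At its fixed point $h_i$ is neutral, and

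$$
h_i=fE+O(\epsilon),\qquad\|u_i-1\|=O(\epsilon_1).
$$

We set $h=\sum_ih_i$. The two-leg part of the Hamiltonian is now $G_2=fH_{0,(2)}+O(\epsilon_1)$, and all legs of $H_{0,(2)}$ are diagonal. Parts with more legs lie in $\mathcal F_3$. Those with more than $K$ legs are negligible.

The unitaries of the theorem are $u_i=u_i(0)$, and the sequences are

$$
x_m(k)=\frac{\omega^{mpk}}L\sum_i\operatorname{tr}\big[u_i(k)\rho_Pu_i(k)^\dagger\sigma^m\big]. \tag{16}
$$

We have $H(t+r)=X^{-pr}H(t)X^{pr}$, and both $\rho_P$ and $E$ commute with $\tau^{pr}$. Uniqueness of the fixed point therefore gives $u_i(t+r)=\tau^{-pr}u_i(t)\tau^{pr}$. Substituting in Eq. (16) shows that $x_m(k+r)=x_m(k)$. This proves Eq. (8).

*Step 2: two legs.* Let $S$ be the solution of Eq. (14) with an unknown charged two-leg right-hand side $Y_0$. In Eq. (15) we then have

$$
Y=Y_0+i[S,h-f\mathsf E]=Y_0+O(\epsilon|S|).
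$$

Write $\mathsf a=\{S,\cdot\}$. By Eq. (13), $\mathsf A-\mathsf a$ maps two-leg operators into $\mathcal F_3$, and $e^{\lambda\mathsf A}$ preserves $\mathcal F_3$. Modulo $\mathcal F_3$, the new $G$ is therefore $e^{\mathsf a}G_2+\varphi(\mathsf a)Y$.

By Lemma 1(b), $\mathsf aH_{0,(2)}=0$. The new two-leg operator thus has the form

$$
G_2+Y_0+\mathcal N'(Y_0),\qquad\mathcal N'=O\big(|S|(\epsilon_1+|Y_0|)\big).
$$

On a ball $|Y_0|\le C_2\epsilon_1$, we have $|S|=O(\epsilon/\Delta_2^2)$, and the Lipschitz constant of $\mathcal N'$ is of the same order. Since $\mathcal CG_2=O(\epsilon_1)$, the equation $Y_0=-\mathcal C[G_2+\mathcal N'(Y_0)]$ can be solved by contraction. After this change of frame,

$$
G=Z_2+G',\qquad Z_2=fH_{0,(2)}+O(\epsilon_1),\qquad G'\in\mathcal F_3, \tag{17}
$$

where $Z_2$ is neutral and has two legs.

*Step 3: higher orders.* Suppose that Eq. (17) holds with $\mathcal CG'\in\mathcal F_D$, where $3\le D\le K$. Parts with more than $D$ legs already lie in $\mathcal F_{D+1}$. We treat the others in the order $b=D,D-1,\dots,1$.

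Let $F$ be the $b$-leg part of $\mathcal CG'$. We look for a charged $b$-leg operator $S$ that solves

$$
-\dot S+if[S,\mathsf E]+i[S,h-f\mathsf E]+\{S,Z_2\}=-F . \tag{18}
$$

The last two terms on the left are charged and have $b$ legs, because $h$ and $Z_2$ are neutral. By Lemma 1(b) and Eq. (17), their norm is at most $Cb\epsilon_1|S|$.

Lemma 2 and a Neumann series therefore solve Eq. (18) whenever $CqK\epsilon_1/\Delta_K\le1/2$. This is condition (7). Both $S$ and $Y=-F-\{S,Z_2\}$ lie in $\mathcal F_D$.

In Eq. (15), the terms containing $\mathsf A^2G$, $\mathsf AG'$ or $\mathsf AY$ lie in $\mathcal F_{D+1}$, since $2D-2\ge D+1$. Modulo $\mathcal F_{D+1}$, the new $G$ is thus

$$
G+Y+\mathsf AZ_2=G-F+\big(\mathsf AZ_2-\{S,Z_2\}\big).
$$

By Eq. (13), the bracket lies in $\mathcal F_{D+1}$ except for its part with $\nu=\nu'=2$. That part lies in $\mathcal F_D$ and has $b-2$ legs, so it is either a scalar or is removed later in the same sweep.

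After the sweep, Eq. (17) holds with the same $Z_2$ and with $\mathcal CG'\in\mathcal F_{D+1}$. Once $D=K$ has been treated, the charged part is negligible. We have constructed a product $W(t)$ of a bounded number of factors $e^{-iS}$ such that, in the frame $\bigotimes_iu_i(t)\,W(t)$,

$$
H=Z(t)+R(t),\qquad[Z(t),\rho]=0,\qquad R\ \text{negligible}. \tag{19}
$$

### D. Persistence of the oscillations

Let $u=\bigotimes_iu_i$, $\xi_0=(u^\dagger\rho_0u)^{1/2}$ and $B=\Omega^{-1}\xi_0$. Condition (9) says that $BB^\dagger\le\exp(L^{1-a})$, so $\xi_0\in\mathcal S_2$.

By Lemma 3(b), $W(0)^\dagger\xi_0$ is within $O(e^{-\log^2L})$ of some $\xi_1\in\mathcal S_j$, with $j$ bounded. Let $U_Z(t)$ be the evolution generated by $Z$. It commutes with $\rho$, so $U_Z(t)\xi_1$ stays in $\mathcal S_j$ *for all times*.

Duhamel's formula and Eq. (19) now show that, up to a phase, the true evolution of $\xi_1$ differs from $U_Z(k)\xi_1$ by at most

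$$
\int_0^k\|R(t)U_Z(t)\xi_1\|_2\,dt\le k(\log L)^{N_j}L^{-\Gamma}.
$$

By Lemma 3(b) again, $W(k)U_Z(k)\xi_1$ is within $O(e^{-\log^2L})$ of an element of $\mathcal S_{j'}$, with $j'$ bounded.

In the frame of the single-site rotations, Eq. (16) makes $O_m-x_m(k)$ equal to $L^{-1}$ times an element of $\mathcal F_1$. Lemma 3(a), applied to its Hermitian and anti-Hermitian parts, bounds it by $C(M_{j'}/L)^{\gamma/2}$ on $\mathcal S_{j'}$. Its operator norm is at most $2$, which controls the error terms. Adding these contributions gives Eq. (10). ∎

## VI. Conclusions

We have shown that the period-$n$-tupling of long-range clock models is stable against all weak few-body perturbations of the same range. Permutation symmetry, localisation and a fast drive are all unnecessary. At fixed perturbation strength the lifetime diverges with the system size, with an exponent set by the order of the lowest charged resonance. Every period dividing $q$ occurs, and any two periods can be joined by a direct transition.

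The result has the following limits:

- The transverse field is treated as part of the perturbation. We therefore do not reach the large fields, or the continuous transition, studied numerically in Ref. [5].
- Nearest-neighbour couplings of fixed strength lie outside the class (5).
- An unrotated configuration subjected suddenly to a fixed perturbation is not covered.
- We prove no upper bound on the lifetime. A heuristic golden-rule estimate suggests that it is indeed polynomial when random fields broaden a resonance, with an exponent larger than ours.

## Appendix A: Proof of Lemma 1

The number of legs follows from the definition. The coefficients of the part in question are bounded by a constant times the product of the two kernels $\kappa\kappa'$, summed over the $\nu'$ sites on which the mean is taken.

Fix a root, and restrict the other legs to sets $A_j$. The root belongs to the support of one factor, say $O$.

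With the sites of $O$ fixed, we first sum over the sites of $O'$ that are not shared. We apply Eq. (5) to $O'$ with one shared site as root, and with the other $\nu-1$ shared sites as one-element sets. This gives $|O'|\hbar^{\nu-1}$, times a factor $(|A_j|/L)^\gamma$ for each summed leg.

We then apply Eq. (5) to $O$, letting the $\nu'$ contracted sites range over the whole system. This gives $|O|$ and the remaining factors. Symmetrising the kernel does not increase the bound, which proves (a).

For $\nu=\nu'=1$ there are $bb'$ choices of the contracted pair of legs, each with coefficient $i\operatorname{tr}\rho_P[Q^\mu,Q^{\mu'}]$. This coefficient is bounded by $2$, and it vanishes if $Q^{\mu'}$ is diagonal. This proves (b). ∎

## Appendix B: Proof of Lemma 3

### 1. Bounds at fixed number of excitations

The space of Hilbert–Schmidt operators is a tensor product over sites, and $\Omega$ is a product vector in it. We call a site *excited* if its factor is orthogonal to $\rho_P^{1/2}$. The space splits into orthogonal blocks labelled by the set $A$ of excited sites. Let $\Pi_M$ project onto the blocks with $|A|\le M$.

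Let $O$ have $b$ legs and $|O|\le1$, and let $\max(b,\hbar L)\le M\le L$. We claim that

$$
\|O\Pi_M\|\le C_bL(M/L)^{\gamma b/2}, \tag{B1}
$$

$$
\|O\Pi_M\|\le C_bM\quad(b\ge2),\qquad\|O\Pi_M\|\le C\sqrt{LM}\quad(b=1). \tag{B2}
$$

A centred matrix has zero expectation in $\rho_P^{1/2}$. It is therefore a sum of three operators of norm at most one: $Q^+$ excites a site, $Q^-$ de-excites it, and $Q^0$ acts within the excited states. We expand each leg in this way, and consider a term with $b_+,b_-,b_0$ legs of these types.

Schur's test bounds its norm by the geometric mean of the largest row and column sums of block norms. For a given initial set $A$, exactly $b_-+b_0$ legs are constrained to lie in $A$. By Eq. (5), the corresponding sum is at most $L(M/L)^{\gamma(b_-+b_0)}$. If $b_-+b_0\ge1$, placing the root in $A$ also bounds it by $M$.

The same holds for a given final set, with $b_++b_0$ in place of $b_-+b_0$ and $2M$ in place of $M$. This proves Eq. (B1). It also proves Eq. (B2), except when $b\ge2$ and the legs are all of type $+$ or all of type $-$.

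These two cases are adjoint to each other, so it suffices to treat $O=\sum_{i,\mu}Q_i^{\mu+}O_{i\mu}$, where all legs of $O_{i\mu}$ excite. For $\psi=\Pi_M\psi$, the Cauchy–Schwarz inequality gives

$$
\|O\psi\|_2^2\le2n^2M\sum_{i,\mu}\|O_{i\mu}\psi\|_2^2 .
$$

The positive operator $\sum_{i,\mu} O_{i\mu}^\dagger O_{i\mu}$ preserves the number of excitations. Its row sum at the set $A$ is at most

$$
\sum_i\sum_I\sum_{I'\subset A\cup I}\kappa(i,I)\,\kappa(i,I'),
$$

where $I$ and $I'$ are $(b-1)$-tuples of sites. There are two possibilities for the first site of $I'$:

- If it lies in $A$, we sum over $I$ first and then use that site as the root. This gives at most $M$.
- If it lies in $I$, the sum over $I'$ is at most $b\hbar$ and the remaining sum is at most $L$.

The total is at most $(1+b)M$, which completes the proof of Eq. (B2).

Since $\hbar\le M/L\le(M/L)^\gamma$, these bounds imply

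$$
\|R\,\Pi_M\|\le CL(M/L)^{\gamma D/2}\quad(R\in\mathcal F_D),\qquad\|S\,\Pi_M\|\le CM\quad(S\in\mathcal F_2). \tag{B3}
$$

Below we use them only for $M$ of order $M_j$. Such values lie in the allowed range for large $L$, because $0<a\le\gamma$.

### 2. Part (a)

Put $M=M_j$. Each application of $R$ excites a bounded number of sites. Equation (B3) therefore gives

$$
\|R^M\Omega\|_2\le\Lambda^M,\qquad\Lambda=C'L(M/L)^{\gamma D/2}.
$$

Let $\Theta$ be the spectral projector of $R$ onto $|R|>e\Lambda$. Then

$$
\|R\Theta\Omega\|_2\le(e\Lambda)^{1-M}\|R^M\Omega\|_2\le e\Lambda\,e^{-M}.
$$

For $\xi=\Omega B\in\mathcal S_j$, it follows that

$$
\|R\xi\|_2\le\|R(1-\Theta)\|+\|R\Theta\Omega\|_2\|B\|\le2e\Lambda .
$$

### 3. Part (b)

Let $S$ have at most $b$ legs. Equation (B3) gives $\|S^M\Pi_M\|\le(CM)^M$.

The remainder after $M$ terms of the Taylor series of $e^{i\lambda S}\Pi_M$ is at most $|\lambda|^M\|S^M\Pi_M\|/M!$, by unitarity. For $|\lambda|\le\lambda_0=1/(Ce^2)$ this is at most $e^{-M}$. The terms that are kept have at most $(b+1)M$ excitations.

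Starting from $M=2M_j$ and repeating this step $\lceil1/\lambda_0\rceil$ times, we obtain for all $|\lambda|\le1$

$$
e^{i\lambda S}\Omega=\psi+\zeta,\qquad\|\psi\|_2\le1,\qquad\|\zeta\|_2\le Ce^{-2M_j},
$$

where $\psi$ has at most $CM_j$ excitations.

For the component $\psi_A$ with excited set $A$, the operator $\Omega^{-1}\psi_A$ acts only on $A$. Its norm is at most $(\min_\ell P_\ell)^{-|A|/2}$. There are at most $(L+1)^{CM_j}$ such sets, so

$$
\|\Omega^{-1}\psi\|\le\exp(C'M_j\log^3L).
$$

Finally, $e^{i\lambda S}\Omega B=\psi B+\zeta B$. Here $\|\zeta B\|_2\le Ce^{-M_j}$, and $\|\Omega^{-1}\psi B\|\le e^{M_{j+4}}$ for large $L$. Dividing $\psi B$ by $\max(1,\|\psi B\|_2)$ gives the required element of $\mathcal S_{j+4}$. ∎

## Appendix C: Slow switching

We regard $\bar t=t/t_r$ as a parameter, solve the equations of Section V C at fixed $\bar t$, and evaluate the resulting frames at $\bar t=t/t_r$.

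The solutions are smooth in $\bar t$, and their derivatives of every fixed order are bounded in the same norms, uniformly in $L$. Indeed, Steps 1 and 2 are uniform contractions that depend smoothly on $\bar t$, and Step 3 inverts a linear operator with uniformly bounded inverse. Differentiating these equations repeatedly gives the bounds.

The slow dependence adds two kinds of terms:

- In Step 1 it adds $-it_r^{-1}\sum_iu_i^\dagger\partial_{\bar t}u_i$. Since $t_r^{-1}\le\hbar$, its one-leg part lies in $\mathcal F_3$, and we include it in $G$.
- In each later change of frame with $S\in\mathcal F_D$, it adds $-t_r^{-1}\partial_{\bar t}S\in\mathcal F_{D+2}$ to $Y$.

Both are of higher order than the terms being removed at that step, so the induction is unchanged and Eq. (19) holds. Section V D does not use periodicity.

At $\bar t=0$ the perturbation vanishes, so $u_i=1$. For $\bar t\ge1$ the rotations are those of the theorem, so the sequences $x_m(k)$ are the same. This proves Corollary 2. ∎

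## References

[1] F. Wilczek, Phys. Rev. Lett. **109**, 160401 (2012).

[2] H. Watanabe and M. Oshikawa, Phys. Rev. Lett. **114**, 251603 (2015).

[3] D. V. Else, B. Bauer and C. Nayak, Phys. Rev. Lett. **117**, 090402 (2016); V. Khemani, A. Lazarides, R. Moessner and S. L. Sondhi, *ibid.* **116**, 250401 (2016).

[4] C. W. von Keyserlingk, V. Khemani and S. L. Sondhi, Phys. Rev. B **94**, 085112 (2016).

[5] F. M. Surace, A. Russomanno, M. Dalmonte, A. Silva, R. Fazio and F. Iemini, Phys. Rev. B **99**, 104303 (2019), arXiv:1811.12426.

[6] N. Goss *et al.*, arXiv:2605.14293.

[7] A. Russomanno, F. Iemini, M. Dalmonte and R. Fazio, Phys. Rev. B **95**, 214307 (2017).

[8] A. Pizzi, J. Knolle and A. Nunnenkamp, arXiv:1907.04703; M. H. Muñoz-Arias, K. Chinni and P. M. Poggi, arXiv:2201.10692; G. Giachetti, A. Solfanelli, L. Correale and N. Defenu, arXiv:2203.16562.

[9] A. Pizzi, J. Knolle and A. Nunnenkamp, Nat. Commun. **12**, 2341 (2021), arXiv:1910.07539.

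[10] H. Yu and T.-C. Wei, arXiv:2409.02848.

[11] T. Kuwahara, T. Mori and K. Saito, Ann. Phys. **367**, 96 (2016); D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017); D. V. Else, B. Bauer and C. Nayak, Phys. Rev. X **7**, 011026 (2017); F. Machado *et al.*, arXiv:1908.07530.

[12] W. De Roeck and V. Verreet, arXiv:1911.01998; M. Gallone and B. Langella, arXiv:2306.14022.

[13] T. Paul, M. Pulvirenti and S. Simonella, Arch. Ration. Mech. Anal. **231**, 285 (2019); F. Carollo and I. Lesanovsky, arXiv:2403.17163.

[14] G. Popov, Ann. Henri Poincaré **1**, 249 (2000).

[15] G. D. Birkhoff, *Dynamical Systems* (American Mathematical Society, 1927).

[16] D. Goderis, A. Verbeure and P. Vets, Probab. Theory Relat. Fields **82**, 527 (1989); A. Lerose, J. Marino, B. Žunkovič, A. Gambassi and A. Silva, Phys. Rev. Lett. **120**, 130603 (2018).

[17] I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009).

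[18] E. Caglioti and F. Rousset, Commun. Math. Phys. **277**, 11 (2008).

[19] T. S. Motzkin and E. G. Straus, Canad. J. Math. **17**, 533 (1965).
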